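\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt

\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\ba{{\bf a}}
\def\bb{{\bf b}}
\def\bh{{\bf h}}
\def\bn{{\bf n}}
\def\bp{{\bf p}}
\def\bq{{\bf q}}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\bz{{\bf z}}
\def\cE{{\cal E}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\cZ{{\cal Z}}
\def\Card{{\rm Card}\,}
\def\pro{\noindent {\bf Proof. }}
\def\cqfd{\hfill $\square$\vskip 3mm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{prob}{Problem}
\newtheorem*{Definition}{Definition}

\begin{document}

\title{The logarithmic loss in inhomogeneous approximation with coprime integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT --
Let $\xi$ be irrational and $y$ real. We prove that infinitely many pairs of coprime integers $p,q$ satisfy
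$$
q\,| q\xi+p-y| \ll (\log q)^2/(\log\log q)^3,
$$
which improves on the bound obtained by Chalk and Erd\H os in 1959. Outside a set of points $(\xi,y)$ of Hausdorff dimension zero, the right-hand side may be replaced by $(\log q)(\log\log\log q)/\log\log q$. On a set of positive dimension, it cannot be replaced by a small multiple of $(\log q)/(\log\log q)^2$. The upper bounds rest on an auxiliary polynomial which vanishes on the squares of $\bZ^2$ containing no primitive point.

\vskip 9mm

\section{Introduction and results}

Let $\xi$ be an irrational number and $y$ a real number. By a classical theorem of Minkowski, the product $|q|\,|q\xi+p-y|$ stays bounded along an infinite sequence of integer points $(p,q)$. We are concerned with the price to be paid when these points have to be {\it primitive}, that is, when $\gcd(p,q)=1$.

Laurent and Nogueira \cite[Theorem 1]{LN} found infinitely many primitive solutions of $|q\xi+p-y|\le c(\xi,y)|q|^{-1/2}$, and asked whether $c|q|^{-1}$ can be reached. Haynes \cite{Hay} obtained $|q|^{-1+\varepsilon}$. Both results were in fact superseded by an older theorem of Chalk and Erd\H os \cite{CE}, which provides infinitely many primitive solutions of
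$$
q\ge 3 \quad{\rm and}\quad |q\xi+p-y|\le {c\over q}\left({\log q\over\log\log q}\right)^2 \leqno{(1)}
$$
with an absolute constant $c$. As far as we know, (1) has remained the best estimate valid for all $(\xi,y)$; see the accounts in \cite{JL} and \cite{Mos}. Our first result sharpens it. Throughout, $(p_k/q_k)_{k\ge0}$ is the sequence of convergents of $\xi$.

\begin{thm}
There is an absolute constant $c$ such that, for every irrational $\xi$ and every real $y$, infinitely many primitive points $(p,q)$ satisfy
$$
q\ge 3 \quad{\rm and}\quad 0< q\xi+p-y\le {c\,(\log q)^2\over q\,(\log\log q)^3}. \leqno{(2)}
$$
More precisely, for every large $k$ there is such a point with $q_k\le q\le q_k(\log q_k)^2$.
\end{thm}

Some loss is unavoidable. Jitomirskaya and Liu \cite{JL} showed that no bound $c/q$ with an absolute constant can hold. Moshchevitin \cite{Mos} then constructed points $(\xi,y)$ for which
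$q|q\xi+p-y|\gg (\log q)^{1/2}/\log\log q$ at all primitive points with $q$ large. This leaves the exponent of $\log q$ between $1/2$ and $2$. The next two theorems show that the right exponent is $1$, if one neglects a set of Hausdorff dimension zero.

\begin{thm}
Let $\cE$ be the set of points $(\xi,y)\in\bR^2$, with $\xi$ irrational, for which only finitely many primitive points $(p,q)$ satisfy
$$
q\ge 16 \quad{\rm and}\quad |q\xi+p-y|\le {700\,(\log q)(\log\log\log q)\over q\,\log\log q}. \leqno{(3)}
$$
{\rm (i)} If $q_{k+1}\ge q_k\log q_k$ for infinitely many $k$, then $(\xi,y)\notin\cE$ for every $y$.\\
{\rm (ii)} The set $\cE$ has Hausdorff dimension zero.
\end{thm}

In particular, for all $\xi$ outside a set of dimension zero, (3) has infinitely many primitive solutions for {\it every} real number $y$.

\begin{thm}
Let $\xi$ be an irrational number such that
$$
1<\liminf_{k\to\infty}{\log q_{k+1}\over\log q_k}\le\limsup_{k\to\infty}{\log q_{k+1}\over\log q_k}<+\infty, \leqno{(4)}
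$$
and let $0<\eta<1$. There exist $c>0$ and a set of real numbers $y$, of Hausdorff dimension at least $1-\eta$, for each of which only finitely many primitive points $(p,q)$ satisfy
$$
|q|\ge 3 \quad{\rm and}\quad |q\xi+p-y|\le {c\,\log|q|\over |q|\,(\log\log|q|)^2}. \leqno{(5)}
$$
\end{thm}

Denote by $\kappa(\xi,y)$ the infimum of the exponents $\kappa$ for which the inequality $|q|\,|q\xi+p-y|\le(\log|q|)^\kappa$ has infinitely many primitive solutions. Under (4), Theorems 2 (i) and 3 show that $\kappa(\xi,y)\le1$ for all $y$, with equality on a set of dimension one. On the other hand, the points with $\xi$ irrational and $\kappa(\xi,y)>1$ form a set of dimension zero. We have not been able to prove that there are no such points, and the bounds (3) and (5) still differ by a factor $(\log\log q)(\log\log\log q)$. We thus leave open the following

\begin{prob}
Is $\cE$ empty? Does $(5)$, with a large constant $c$, have infinitely many primitive solutions for every irrational $\xi$ and every $y$?
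\end{prob}

Let us describe the method. Chalk and Erd\H os deduce (1) from a theorem of Erd\H os \cite{Er}: within distance $X$ of the origin, every square of area $C(\log X/\log\log X)^2$ contains a primitive point. We consider instead many small squares free of primitive points, and we show in Section 2 that their corners lie on a hypersurface of degree $O(\log X/\log\log X)$. In Section 3 we deduce that the theorem of Erd\H os holds for regions of the same area which are far from being convex. A region bounded by a hyperbola then gives Theorem 1. In Section 4 the same hypersurface is used to show that the expansion of a point of $\cE$ can be continued in very few ways. Theorem 3 is proved in Section 5.

\section{Squares without primitive points}

Vectors and matrices are equipped with the supremum norm $|\ \ |$ of their entries, and the integer part of a vector is taken coordinatewise. The letter $d$ always denotes a prime. In Sections 2 to 4, $X$ is a real number, assumed to be large in terms of all the fixed parameters, and we put
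$$
T=\log X,\quad L={T\over\log T},\quad w=\big\lceil L^{1/2}(\log\log T)^{1/4}\big\rceil,\quad W=\{0,\dots,w-1\}^2 .
$$
We shall use the relations
$$
L=o(w^2),\quad w^2=o(L\log\log T),\quad w^2\le T,\quad \log w\sim{\textstyle{1\over2}}\log T. \leqno{(6)}
$$
A {\it hole} is a point $\bx\in\bZ^2$ with $|\bx|\le X$ such that $\bx+W$ contains no primitive point. We start with the counting argument of \cite{Er}.

\begin{lem}
Let $\bx$ be a hole. For at least $w^2/2$ points $\bu\in W$, there is a prime $d(\bu)>w$ dividing both coordinates of $\bx+\bu$. These primes are pairwise distinct.
\end{lem}

\pro
A prime $d\le w$ divides at most $(w/d+1)^2\le w^2/d^2+3w/d$ points of $\bx+W$. Since $\sum_d d^{-2}<0.46$, these primes account for at most $0.46\,w^2+O(w\log w)$ points. Each remaining point is divisible by a prime $d>w$, and two distinct points of $\bx+W$ are not congruent modulo such a prime.
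\cqfd

The {\it degree} of a polynomial means its total degree, and its {\it length} is the sum of the absolute values of its coefficients. Write $Z=(Z_1,\dots,Z_r)$. A polynomial $g\in\bZ[Z]$ of degree $n\ge1$ is {\it regular in $Z_r$} if the coefficient of $Z_r^n$ is non-zero. This can always be achieved by a unimodular substitution $Z_i\mapsto Z_i+t_iZ_r$ $(i<r)$ with integers $0\le t_i\le n$.

We deal with sets of holes which depend algebraically on a few small parameters.

\begin{Definition}
Let $r\ge0$ and $e,A\ge1$ be integers. A set $S$ of holes is an $(r,e,A)$-family if there are polynomials $G_1,G_2\in\bZ[Z_1,\dots,Z_r,U]$, of degree at most $e$ and length at most $X^e$, with the following properties.\\
{\rm (a)} As a polynomial in $U$, each $G_i$ has positive degree and its leading coefficient is a constant.\\
{\rm (b)} To each $\bx=(x_1,x_2)\in S$ is attached a point $\bz(\bx)\in\bZ^r$ such that
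$$
|\bz(\bx)|\le eT^A\quad{\rm and}\quad G_1(\bz(\bx),x_1)=G_2(\bz(\bx),x_2)=0 .
$$
\end{Definition}

The next lemma is our main tool. It combines the box principle, as in Siegel's lemma, with an idea familiar from Coppersmith's method \cite{Cop} and its use for approximate common divisors \cite{CH}: a small value of an integer polynomial which has a large divisor must vanish.

\begin{lem}
Let $S$ be an $(r,e,A)$-family with $r\ge1$. Assume that one of the polynomials $G_1,G_2$ is irreducible over $\bQ$ and does not belong to $\bQ[U]$. Then there is a non-zero $f\in\bZ[Z]$, of degree at most $C(r,e)L$, such that $f(\bz(\bx))=0$ for all $\bx\in S$.
\end{lem}

\pro
By symmetry, we may suppose that the assumption concerns $G_1$. Implied constants depend only on $r$ and $e$.

\smallskip
{\it Step 1. Discarding a few primes and a few points of $W$.}
Write $G_1=\sum_\alpha b_\alpha(U)Z^\alpha$. By assumption, the $b_\alpha$ have no non-constant common factor. Hence $\sum c_\alpha b_\alpha=1$ for some $c_\alpha\in\bQ[U]$ of degree at most $e$. By Cramer's rule we may choose the $c_\alpha$ with a common denominator $\rho$, where $1\le\rho\le X^{O(1)}$. Therefore
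$$
G_1(Z,u)\ \hbox{ is non-zero in }\bF_d[Z]\ \hbox{ whenever } u\in\bZ \hbox{ and } d\nmid\rho . \leqno{(7)}
$$
Call $\bu=(u_1,u_2)\in W$ {\it good} if the polynomials
$$
g_1=G_1(Z,-u_1)\quad{\rm and}\quad g_2=G_2(Z,-u_2)
$$
have no non-constant common factor in $\bQ[Z]$. For fixed $u_1$, the polynomial $g_1$ is non-zero and has at most $e$ irreducible factors $h$. By (a), the image of $G_2$ is a non-zero polynomial in $U$ over the domain $\bQ[Z]/(h)$, so that $h$ divides $g_2$ for at most $e$ values of $u_2$. Thus all but at most $e^2w$ points of $W$ are good.

\smallskip
{\it Step 2. The conditions attached to a good point.}
Let $D\ge L$ be an integer and $H\ge2$ a real number. Let $\cP$ be the group of polynomials in $\bZ[Z]$ of degree at most $D$, and $\cP_H$ the subset of those with coefficients in $[0,H]$. For each good $\bu$, we construct a homomorphism $\varphi_\bu$ from $\cP$ to an abelian group such that:

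\smallskip\noindent
($\alpha$) if $\varphi_\bu(f)=0$, if $d\nmid\rho$, and if $\bz\in\bZ^r$ is a common zero of $g_1$ and $g_2$ modulo $d$, then $d$ divides $f(\bz)$;

\smallskip\noindent
($\beta$) $\log\Card\varphi_\bu(\cP_H)\ll D^{r-2}\log H+D^{r-1}T$.

\smallskip
If $g_1$ is constant, then $\varphi_\bu=0$ is suitable by (7). Otherwise, make $g_1$ regular in $Z_r$, and let $a$ be its leading coefficient in that variable. The resultant $g_3\in\bZ[Z_1,\dots,Z_{r-1}]$ of $g_1$ and $g_2$ with respect to $Z_r$ is non-zero and lies in the ideal $(g_1,g_2)$ of $\bZ[Z]$. The three polynomials $g_i$ have degree $O(1)$ and length $X^{O(1)}$.

If $g_3$ is a constant, call it $b$ and put $f^*=0$ for all $f\in\cP$. If it is not, then $r\ge2$, and a substitution in the first $r-1$ variables makes $g_3$ regular in $Z_{r-1}$; let $b$ be its leading coefficient. Our substitutions multiply the length of any $f\in\cP$ by at most $2^{O(D)}$. Divide $a^Df$ by $g_1$ with respect to $Z_r$, multiply the remainder by $b^D$, and divide the result by $g_3$ with respect to $Z_{r-1}$. Each division takes at most $D$ steps and does not increase the degree. We obtain a remainder $f^*\in\cP$, depending linearly on $f$, with
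$$
f^*\equiv(ab)^Df \pmod{(g_1,g_2)} .
$$
It has degree $O(1)$ in $Z_{r-1}$ and in $Z_r$, so it is described by $O(D^{r-2})$ coefficients. For $f\in\cP_H$ these are bounded by $HX^{O(D)}$.

In both cases, let $\varphi_\bu(f)$ consist of $f^*$ together with the classes of $f$ in the rings $\bF_d[Z]/(g_1)$, where $d$ ranges over the primes dividing $ab$ but not $\rho$. Property ($\alpha$) is clear for $d\mid ab$. For $d\nmid ab$, either $g_3=b$ and there is no common zero, or ($\alpha$) follows from the above congruence. Next, (7) shows that the image of $\cP$ in $\bF_d[Z]/(g_1)$ has dimension at most $\binom{D+r}{r}-\binom{D-e+r}{r}\ll D^{r-1}$. Altogether these classes take at most $|ab|^{O(D^{r-1})}\le X^{O(D^{r-1})}$ values. This gives ($\beta$).

\smallskip
{\it Step 3. The box principle.}
Choose $\log H={1\over10}w^2\log T$, and note that $\log H\le DT$. By ($\beta$), the map $(\varphi_\bu)_{\bu\ {\rm good}}$ takes at most $\exp(C_1w^2D^{r-1}T)$ values on $\cP_H$, where $C_1\ge1$ depends only on $r$ and $e$. On the other hand,
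$$
\log\Card\cP_H\ge{D^r\over r!}\log H={w^2D^r\log T\over10\,r!}.
$$
Take $D=\lceil 11\,r!\,C_1L\rceil$. Then two elements of $\cP_H$ have the same image. Their difference $f$ is non-zero, has coefficients bounded by $H$, and satisfies $\varphi_\bu(f)=0$ for every good $\bu$.

\smallskip
{\it Step 4. Vanishing.}
Let $\bx\in S$ and $\bz=\bz(\bx)$. Among the primes $d(\bu)$ of Lemma 1, at most $O(T/\log w)=O(L)$ divide $\rho$, and at most $e^2w$ come from a point $\bu$ which is not good. By (6), at least $w^2/3$ primes remain. For each of them we have $x_i\equiv-u_i$, hence $g_i(\bz)\equiv G_i(\bz,x_i)=0$ modulo $d(\bu)$ for $i=1,2$. By ($\alpha$), the integer $f(\bz)$ is divisible by their product, which is at least
$$
w^{w^2/3}\ge\exp\big({\textstyle{1\over7}}w^2\log T\big).
$$
However,
$$
|f(\bz)|\le(D+1)^rH(eT^A)^D\le\exp\big({\textstyle{1\over10}}w^2\log T+O(AT)\big),
$$
and $T=o(w^2\log T)$ by (6). Hence $f(\bz)=0$.
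\cqfd

\section{Proof of Theorem 1}

\subsection{The area of a region without primitive points}

We combine Lemma 2 with a translation argument of the kind used in zero estimates \cite{MW}.

\begin{prop}
Let $S$ be a subset of $\bZ^2$ such that $S+W$ consists of holes and has diameter at most $T^2$. Then $\Card S\le C_2L^2$, where $C_2$ is an absolute constant.
\end{prop}

\pro
We first show that any line of $\bC^2$ contains $O(L)$ points of $S$. If it contains two of them, then all its points in $S$ have the form $\bb+z\ba$, where $\bb\in S$ and the primitive vector $\ba$ are fixed, $z\in\bZ$, and $|\ba|,|z|\le T^2$. They form a $(1,2,2)$-family with $G_i=U-b_i-a_iZ_1$. By Lemma 2, the integers $z$ are roots of a non-zero polynomial of degree $O(L)$, as required.

Next, fix $\bb\in S$. The set $S+W$ is a $(2,2,2)$-family with $G_i=U-b_i-Z_i$. After a translation, Lemma 2 provides a non-zero polynomial $f$ in two variables, of degree $D\ll L$, vanishing on $S+W$. Let $g$ be an irreducible factor of $f$ over $\bC$.

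If $g$ does not divide $f(\cdot+\bu)$ for some $\bu\in W$, then B\'ezout's theorem shows that $g$ vanishes at no more than $D\deg g$ points of $S$. Otherwise, all the $w^2$ translates $g(\cdot-\bu)$ divide $f$. Since $w^2>D$, two of them are proportional, and they are equal because their terms of highest degree agree. Thus $g$ is invariant under a non-zero translation, so it is a polynomial in a linear form. Being irreducible, it defines a line.

Summing over the factors $g$, we find $\Card S\le D^2+O(DL)\ll L^2$.
\cqfd

\subsection{A change of coordinates}

As in \cite{CE} and in Section 4 of \cite{LN}, we use two consecutive convergents to change the basis of $\bZ^2$. Put $\theta_k=q_k\xi-p_k$, and recall from \cite{Kh} that
$$
{1\over2q_{k+1}}\le|\theta_k|\le{1\over q_{k+1}}\quad{\rm and}\quad q_kp_{k-1}-q_{k-1}p_k=\pm1 .
$$
For an integer point $(p,q)$, set $n_k=pq_k+qp_k$. Then
$$
n_k-yq_k=q_k(q\xi+p-y)-q\theta_k . \leqno{(8)}
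$$
For each $k\ge1$, the map $(p,q)\mapsto\bn=(n_{k-1},n_k)$ is an automorphism of $\bZ^2$, so that $\bn$ is primitive exactly when $(p,q)$ is. Let $\bq_k=(q_{k-1},q_k)$, and treat all pairs as column vectors. Formula (8) gives
$$
\bn=y\bq_k+M_k(s,t),\quad{\rm where}\quad s={q\over q_k},\quad t=q_k(q\xi+p-y), \leqno{(9)}
$$
with
$$
M_k=\begin{pmatrix}-q_k\theta_{k-1}&q_{k-1}/q_k\\-q_k\theta_k&1\end{pmatrix},\qquad
M_k^{-1}=\pm\begin{pmatrix}1&-q_{k-1}/q_k\\q_k\theta_k&-q_k\theta_{k-1}\end{pmatrix}. \leqno{(10)}
$$
Both matrices have determinant $\pm1$ and entries in $[-1,1]$. They therefore preserve areas and multiply distances by at most $2$. We call $(s,t)$ the {\it $k$-coordinates} of $\bn$. Note that $st=q(q\xi+p-y)$.

\subsection{Concluding the proof of Theorem 1}

Let $k$ be large and take $X=q_k^2$. Put
$$
F={3C_2T^2\over(\log T)^3}\quad{\rm and}\quad\Omega=\big\{(s,t)\in\bR^2\,;\ s\ge T^{3/4},\ t\ge T^{3/4},\ st\le F\big\}.
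$$
The area of $\Omega$ is
$$
F\log(FT^{-3/2})-F+T^{3/2}\sim{\textstyle{1\over2}}F\log T={\textstyle{3\over2}}C_2L^2 .
$$
Let $S$ be the set of integer parts of the points of $y\bq_k+M_k\Omega$. Since $S+[0,1)^2$ covers that region, we have $\Card S>C_2L^2$.

Every point of $S+W+W$ is within $2w$ of $y\bq_k+M_k\Omega$, so its $k$-coordinates are within $4w$ of $\Omega$. As $4w\le T^{3/4}/2$, they satisfy
$$
1\le s\le T^{5/4},\quad 1\le t\le T^{5/4},\quad st\le3F . \leqno{(11)}
$$
In particular, $S+W+W$ has diameter at most $T^2$ and its points have norm at most $X$. If none of them were primitive, then $S+W$ would consist of holes, contrary to Proposition 1.

Hence some primitive point $(p,q)$ satisfies (11). Recalling that $T=2\log q_k$, we obtain
$$
q_k\le q\le q_k(\log q_k)^2\quad{\rm and}\quad 0<q(q\xi+p-y)\le3F\ll{(\log q)^2\over(\log\log q)^3},
$$
with an absolute implied constant. \cqfd

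\section{Proof of Theorem 2}

Put $\Psi(q)=(\log q)(\log\log\log q)/\log\log q$. This function increases for large $q$, and
$$
L\log\log T\sim2\Psi(\sqrt X). \leqno{(12)}
$$
When $y=0$, the points $(-p_k,q_k)$ satisfy (3) for large $k$. We may thus assume that $y\ne0$.

\subsection{Large partial quotients}

A large partial quotient allows us to work with a long and thin rectangle. Rectangles of the following shape were used by Adhikari and Balasubramanian \cite{AB} in a question of visibility.

\begin{lem}
Put $K=\lceil8L\rceil$ and $J=\lceil4\log\log T\rceil$. Let $I_1$ be a set of $K$ consecutive integers, and $I_2$ a set of $J$ consecutive integers $n$ with $0<|n|\le X$. Then $I_1\times I_2$ contains a primitive point.
\end{lem}

\pro
Each $n\in I_2$ has at most $2L$ distinct prime factors. A prime $d$ divides at most $K/d+1$ elements of $I_1$, and at most one if $d>K$. By Mertens' estimate, the number of non-primitive points is therefore at most
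$$
\begin{aligned}
\sum_{n\in I_2}\Big(2L+\sum_{d\mid n,\ d\le K}{K\over d}\Big)&\le2JL+K\sum_{d\le K}\Big({J\over d^2}+{1\over d}\Big)\\
&\le\Big({1\over4}+0.46+{1\over4}+o(1)\Big)JK,
\end{aligned}
$$
which is less than $JK$.
\cqfd

Let $k$ be a large index with $q_{k+1}\ge q_k\log q_k$, and take $X=q_k^2$, so that $|q_k\theta_k|\le2/T$. Consider the rectangle $I_1\times I_2$ whose lower left corner is the integer part of $y\bq_k+M_k(3K,0)$. The elements of $I_2$ are of the form $yq_k+O(K)$, and $y\neq 0$, so Lemma 3 applies. By (10), the $k$-coordinates of the resulting primitive point satisfy
$$
|s-3K|\le K+J\le2K\quad{\rm and}\quad|t|\le{2K\over T}+J\le2J .
$$
Thus $q\ge q_k$, and (12) gives
$$
q|q\xi+p-y|\le10KJ=(640+o(1))\Psi(q_k)\le700\,\Psi(q).
$$
This proves assertion (i).

\subsection{Counting the holes in a family}

We shall apply Lemma 2 repeatedly, eliminating one parameter at a time. To do so we must replace the polynomial $f$, whose degree is large, by polynomials of bounded degree. This is achieved by the determinant method of Bombieri and Pila \cite{BP}, in the $p$-adic form due to Heath-Brown \cite{HB}. We include the proof, since we need a polynomial dependence on the degree.

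\begin{lem}
Fix $r,e,A\ge1$ and $\varepsilon>0$, and put $R=eT^A$. Let $\cZ\subset\bZ^r$ be a set of points of norm at most $R$, on which a non-zero integer polynomial of degree at most $T$ vanishes. Then $\cZ$ is covered by the zero sets of at most $T^{(r+3)^2}R^\varepsilon$ non-zero integer polynomials of length at most $X$ and degree at most $E$, where $E$ depends only on $r$ and $\varepsilon$.
\end{lem}

\pro
If $r=1$, then $\cZ$ has at most $T$ points and the claim is clear. Let $r\ge2$. By Cramer's rule, the polynomial $f$ vanishing on $\cZ$ may be chosen with coefficients bounded by $\exp(O(T^{r+1}\log T))$. All its partial derivatives are then bounded by $\exp(T^{r+2})$ on $\cZ$. By Chebyshev's estimate, we may fix $\lfloor T^{r+2}\rfloor+1$ primes in the interval $(R^{\varepsilon/r},R^{\varepsilon/r}T^{r+3}]$. Their product exceeds $\exp(T^{r+2})$.

Let $\bz\in\cZ$. By considering a derivative of least order which does not vanish at $\bz$, we find a derivative $g$ of $f$, possibly $f$ itself, and an index $i$ such that $g(\bz)=0$ and $\partial_ig(\bz)\ne0$. One of our primes, say $d$, does not divide $\partial_ig(\bz)$. Sort the points of $\cZ$ according to $g$, $i$, $d$ and the residue of $\bz$ modulo $d$. The number of classes is at most
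$$
r(T+1)^r\,(T^{r+2}+1)\,R^\varepsilon T^{r(r+3)}\le T^{(r+3)^2}R^\varepsilon .
$$

Fix a class and a point $\bz^0$ in it. By Hensel's lemma, on this class $z_i$ is given by a power series, with $d$-adic integer coefficients, in the $r-1$ quantities $z_j-z_j^0$ $(j\ne i)$, all of which are divisible by $d$. Let $\nu=\binom{E+r}{r}$, and let $\Delta$ be the determinant of the values of the $\nu$ monomials of degree at most $E$ at any $\nu$ points of the class. Expand these monomials as power series. Then $\Delta$ becomes a $d$-adically convergent integral combination of determinants, each formed with $\nu$ distinct monomials in $r-1$ variables. The degrees of $\nu$ such monomials add up to at least $c_r\nu^{1+1/(r-1)}$ for some $c_r>0$. Hence either $\Delta=0$ or
$$
\log|\Delta|\ge{\varepsilon c_r\over r}\,\nu^{1+1/(r-1)}\log R .
$$
On the other hand, $|\Delta|\le\nu!\,R^{E\nu}\le R^{(E+1)\nu}$. Since $\nu\ge E^r/r!$, we can fix $E=E(r,\varepsilon)$ so large that these bounds force $\Delta=0$.

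The matrix of the values of our monomials on the class thus has rank less than $\nu$. Cramer's rule yields a non-zero integer polynomial of degree at most $E$ which vanishes on the class and has length $R^{O(1)}\le X$.
\cqfd

\begin{prop}
For every $r\ge0$ there is a constant $B_r$, depending only on $r$, with the following property. Given $e,A\ge1$ and $\varepsilon>0$, every $(r,e,A)$-family has at most $T^{B_r+\varepsilon A}$ elements when $X$ is large enough.
\end{prop}

\pro
We argue by induction on $r$. If both $G_1$ and $G_2$ belong to $\bZ[U]$, then the family has at most $e^2$ elements. This settles the case $r=0$, with $B_0=1$.

Let $r\ge1$. Every non-constant factor of $G_i$ in $\bZ[Z,U]$ inherits property (a), because leading coefficients multiply. By Gelfond's inequality, its length is at most a constant, depending on $r$ and $e$, times that of $G_i$. Our family is therefore the union of at most $e^2$ families of type $(r,e+1,A)$ whose polynomials are irreducible over $\bQ$. Let $S$ be one of them, and denote its polynomials again by $G_1,G_2$. We may assume that they do not both belong to $\bZ[U]$.

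Apply Lemma 2, and then Lemma 4 with $\varepsilon/2$. This splits $S$ into $O(T^{(r+3)^2+\varepsilon A/2})$ non-empty parts, on each of which $g(\bz(\bx))=0$ for some non-constant $g\in\bZ[Z]$ of degree at most $E$ and length at most $X$. Consider one part. After a bounded unimodular change of the parameters, $g$ is regular in $Z_r$, with leading coefficient $a$. Form the resultants with respect to $Z_r$,
$$
G_i'={\rm Res}(g,G_i)=a^{\deg_{Z_r}G_i}\prod_\zeta G_i(Z_1,\dots,Z_{r-1},\zeta,U)\in\bZ[Z_1,\dots,Z_{r-1},U],
$$
where $\zeta$ runs, with multiplicity, over the roots of $g$ in an algebraic closure of $\bQ(Z_1,\dots,Z_{r-1})$. The product formula shows that $G_i'$ has property (a). It has bounded degree and length $X^{O(1)}$. It lies in the ideal $(g,G_i)$, so it vanishes at $(z_1(\bx),\dots,z_{r-1}(\bx),x_i)$ for each $\bx$ in our part.

This part is thus an $(r-1,e',A)$-family, where $e'$ depends only on $r$, $e$ and $\varepsilon$. By induction it has at most $T^{B_{r-1}+\varepsilon A/2}$ elements. The proposition follows with $B_r=B_{r-1}+(r+3)^2+1$.
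\cqfd

It is essential in what follows that $B_r$ does not depend on $A$.

\subsection{Concluding the proof of Theorem 2}

For an integer $N\ge16$, let $\cE_N$ be the set of points $(\xi,y)\in\cE$ such that (3) has no primitive solution with $q\ge N$, and such that
$$
|\xi|\le N,\quad {1\over N}\le|y|\le N,\quad q_{k+1}\le Nq_k\log(2q_k)\ \hbox{ for all }k\ge0. \leqno{(13)}
$$
By assertion (i), $\cE$ is the union of the sets $\cE_N$. Fix $N$, an integer $A\ge1$ and $\varepsilon>0$. We shall prove that
$$
\dim\cE_N\le\sigma:={B_6+2+\varepsilon(A+3)\over A}. \leqno{(14)}
$$
Assertion (ii) follows on letting $A\to\infty$ and $\varepsilon\to0$.

Choose $Q_0$ large in terms of $N,A,\varepsilon$, and define
$$
T_j=2\log Q_j,\qquad Q_{j+1}=Q_jT_j^A\qquad(j\ge0).
$$
Given $(\xi,y)\in\cE_N$ and $j\ge0$, let $k$ be the least index with $q_k\ge Q_j$. By (13),
$$
{Q_j\over NT_j}\le q_{k-1}<Q_j\le q_k\le NT_jQ_j . \leqno{(15)}
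$$
The {\it code of level $j$} of $(\xi,y)$ is the triple $(\bp_k,\bq_k,\bx)$, where $\bp_k=(p_{k-1},p_k)$ and $\bx$ is the integer part of $y\bq_k$. There are finitely many codes of level $0$, and the points sharing a code of level $j$ form a set of diameter at most $2/Q_j$.

We claim that {\it the points of $\cE_N$ with a given code of level $j$ have at most $T_j^{\sigma A}$ distinct codes of level $j+1$.} Since $T_j^{\sigma A}=(Q_{j+1}/Q_j)^\sigma$, there are then $O(Q_j^\sigma)$ codes of level $j$, and (14) follows.

To prove the claim, take $X=Q_j^2$, so that $T=T_j$, and fix a code $(\bp_k,\bq_k,\bx)$ of level $j$. Let $(\xi,y)\in\cE_N$ have this code, and let $(\bp_{k'},\bq_{k'},\bx')$ be its code of level $j+1$. The recurrence for the convergents provides a matrix $\gamma$ with non-negative integer entries such that $\bp_{k'}=\gamma\bp_k$ and $\bq_{k'}=\gamma\bq_k$. From (15) and $T_{j+1}\le2T$ we get
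$$
|\gamma|\le{q_{k'}\over q_{k-1}}\le2N^2T^{A+2},\qquad|\bx'-\gamma\bx|\le2|\gamma|+1 . \leqno{(16)}
$$

We first count the possible points $\bx'$. Let $\bh$ be the integer part of $y\bq_{k'}+M_{k'}(3w,3w)$. Then $|\bh-\bx'|\le7w$ and $|\bh|\le X$. The $k'$-coordinates of any point of $\bh+W$ lie in $[w,5w]^2$. By (6) and (12), the corresponding point $(p,q)$ satisfies
$$
q\ge Q_j\ge N\quad{\rm and}\quad q|q\xi+p-y|\le25w^2\le\Psi(Q_j)\le\Psi(q),
$$
and so it is not primitive. Thus $\bh$ is a hole. By (16), it has the form $\bh=\gamma\bx+\bb$ with $|\gamma|,|\bb|\le T^{A+3}$. Since $\bx=(x_1,x_2)$ is fixed, the holes of this form make up a $(6,2,A+3)$-family, with
$$
G_1=U-x_1Z_1-x_2Z_2-Z_3,\qquad G_2=U-x_1Z_4-x_2Z_5-Z_6 .
$$
By Proposition 2, the number of possible points $\bx'$ is at most
$$
(14w+1)^2\,T^{B_6+\varepsilon(A+3)}\le T^{\sigma A}.
$$

It remains to check that $\bx'$ determines $\gamma$, and hence the whole code of level $j+1$. Suppose that a second point of $\cE_N$, with the same code of level $j$, gives the same $\bx'$ and a matrix $\tilde\gamma\ne\gamma$. Let $\ba$ be a non-zero row of $\gamma-\tilde\gamma$. By (16), both $|\ba|$ and $|\ba\cdot\bx|$ are at most $T^{A+3}$. The integers $m=\ba\cdot\bq_k$ and $n=\ba\cdot\bp_k$ are not both zero, and
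$$
|m|\le{|\ba\cdot\bx|+2|\ba|\over|y|}\le3NT^{A+3},\qquad|m\xi-n|\le{2T^{A+3}\over Q_j}<1 .
$$
In particular $m\ne0$. Let $i$ be the largest index with $q_i\le|m|$. The best approximation property of the convergents and (13) give
$$
|m\xi-n|\ge|\theta_i|\ge{1\over2q_{i+1}}\ge{1\over2N|m|\log(2|m|)} .
$$
These inequalities bound $Q_j=\exp(T/2)$ by a fixed power of $T$, which is impossible for large $Q_0$. The claim is proved, and with it Theorem 2. \cqfd

\section{Proof of Theorem 3}

Following \cite{Er} and \cite{JL}, we use the Chinese remainder theorem to create regions without primitive points. The hyperbolic shape of these regions is taken from Moshchevitin \cite{Mos}. In his construction the same primes serve at consecutive steps, the partial quotients are required to be divisible by them, and the width of the region grows linearly with $k$. We use disjoint sets of primes at consecutive steps. This removes the divisibility conditions, and we let the width grow geometrically.

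\subsection{A Cantor set}

Let $0<c_0\le1$. For large $k$, put
$$
N_k=\left\lfloor{c_0\log q_k\over(\log\log q_k)^2}\right\rfloor,\quad
\cH_k=\big\{(i,j)\in\bZ^2\,;\ \max(1,|i|)\max(1,|j|)\le N_k\big\}.
$$
Then $\Card\cH_k\ll N_k\log N_k$. Attach distinct primes $d_k(i,j)$ to the points of $\cH_k$, using the smallest primes whose rank in the sequence of all primes has the parity of $k$. Their product $\Pi_k$ is coprime to $\Pi_{k+1}$, and
$$
\log\Pi_k\ll N_k(\log N_k)^2\le c_0\log q_k
$$
with an absolute implied constant. By (4), we have $\log q_{k+1}\ll_\xi\log(q_k/q_{k-1})$. We can therefore fix $c_0$ so that, for all large $k$,
$$
P_k:=\Pi_k\Pi_{k+1}\le(q_k/q_{k-1})^{\eta/2}.
$$

The integers $m$ which satisfy
$$
\begin{aligned}
m+j&\equiv0\pmod{d_k(i,j)}&&\hbox{for all }(i,j)\in\cH_k,\\
m+i&\equiv0\pmod{d_{k+1}(i,j)}&&\hbox{for all }(i,j)\in\cH_{k+1}
\end{aligned} \leqno{(17)}
$$
form one residue class modulo $P_k$. Let $Y_k$ be the union of the intervals $[(m+{1\over4})/q_k,(m+{3\over4})/q_k]$ over these integers $m$, and put $Y=\bigcap_{k\ge k_0}Y_k$ with $k_0$ large. For $k>k_0$, each interval of $Y_{k-1}$ contains at least
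$$
\nu_k=\left\lfloor{q_k\over4q_{k-1}P_k}\right\rfloor\ge(q_k/q_{k-1})^{1-\eta}\ge2
$$
intervals of $Y_k$. They are separated by gaps of length at least $\varepsilon_k=P_k/(2q_k)$, and the sequence $(\varepsilon_k)$ is decreasing. In this situation, Example 4.6 of \cite{Fal} states that
$$
\dim Y\ge\liminf_{k\to\infty}{\log(\nu_{k_0+1}\cdots\nu_{k-1})\over-\log(\nu_k\varepsilon_k)} .
$$
Since $\nu_k\varepsilon_k\ge1/(16q_{k-1})$, we obtain $\dim Y\ge1-\eta$.

\subsection{Concluding the proof of Theorem 3}

Let $y\in Y$, and put $m_k=\lfloor yq_k\rfloor$. By (17), for $k>k_0$ and $(i,j)\in\cH_k$ the prime $d_k(i,j)$ divides both $m_{k-1}+i$ and $m_k+j$.

Let $(p,q)$ be a primitive point with $|q|$ large, and put $v=q\xi+p-y$. We have to bound $|qv|$ from below, and we may assume that $|qv|\le\log|q|$. With the notation of (8), set
$$
\delta_k=n_k-yq_k=q_kv-q\theta_k .
$$
The fractional part of $yq_k$ lies in $[{1\over4},{3\over4}]$, so
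$$
|\delta_k|\ge{\textstyle{1\over4}}\max(1,|n_k-m_k|)\qquad(k\ge k_0). \leqno{(18)}
$$
As $\theta_k\to0$, this shows that $v\ne0$. Since $|q/v|\ge q^2/\log|q|$ is large, there is an index $k>k_0$ with $q_{k-1}q_k\le|q/v|<q_kq_{k+1}$. For this index,
$$
|\delta_{k-1}|\le q_{k-1}|v|+{|q|\over q_k}\le{2|q|\over q_k},\qquad
|\delta_k|\le q_k|v|+{|q|\over q_{k+1}}\le2q_k|v| . \leqno{(19)}
$$
The point $(n_{k-1},n_k)$ is primitive, so $(n_{k-1}-m_{k-1},n_k-m_k)$ does not belong to $\cH_k$. By (18) and (19),
$$
N_k<16\,|\delta_{k-1}\delta_k|\le64\,|qv| .
$$
The same inequalities give $q_k\ge1/(8|v|)\ge|q|/(8\log|q|)$. It follows that
$$
|q|\,|q\xi+p-y|>{N_k\over64}\ge{c_0\over128}\,{\log|q|\over(\log\log|q|)^2}
$$
for every primitive point with $|q|$ large. Theorem 3 thus holds with $c=c_0/128$. \cqfd

\end{document}
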